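# Chains and enumeration of subsemigroups in diagram monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the longest chain of subsemigroups of the Brauer monoid $\mathcal B_n$ has length asymptotic to $(2n-3)!!$, the size of $\mathcal B_{n-1}$. We also decide, for the partition, Jones, Brauer and partial Brauer monoids, whether the number of subsemigroups is exponential in the size of the monoid. It is for the first two families, and it is not for the last two. The main tool is the decomposition of idempotent diagrams into irreducible components.

## 1 Introduction

A chain of subgroups of a finite group $G$ has length at most $\log_2|G|$. For the symmetric group of degree $n$ the exact maximum, found by Cameron, Solomon and Turull [2], is less than $3n/2$. Semigroups can behave very differently. Write $l(S)$ for the *length* of a finite semigroup $S$, that is, one less than the largest number of non-empty subsemigroups in a chain. Write $\operatorname{sub}(S)$ for the number of subsemigroups.

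Ganyushkin and Livinsky [8] calculated the length of the symmetric inverse monoid. Cameron, Gadouleau, Mitchell and Péresse [1] treated all finite inverse and completely regular semigroups, and found a chain in the full transformation monoid whose length is a positive fraction of its size. They noted that their methods seldom give $\operatorname{sub}(S)\ge a^{|S|}$ with $a>1$, and raised the question of such bounds [1, Problem 3].

Diagram monoids are not considered in [1]. Their maximal subsemigroups were classified by East, Kumar, Mitchell and Wilson [5]. East, Egri-Nagy, Francis and Mitchell [4] enumerated all subsemigroups in small degrees by computer, and asked for the asymptotic behaviour of the ratio of subsemigroups to subsets [4, Section 5, Problem (2)]. We know of no earlier asymptotic results on this ratio, or on the length, for the monoids studied here.

Both quantities turn out to be controlled by the positions of the idempotents. Dolinka, East, Evangelou, FitzGerald, Ham, Hyde and Loughlin [3] proved that an idempotent partition is a direct sum of irreducible pieces of rank at most $1$. For Brauer diagrams these pieces are alternating paths and cycles. They used this to count idempotents. We use it to build a random idempotent in a prescribed $\mathscr R$-class from pieces of sizes $1$ and $3$. The $\mathscr L$-class of this idempotent is so evenly distributed that a large idempotent-free region of a $\mathscr D$-class must have a local cause.

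Our main result is
$$l(\mathcal B_n)\sim (2n-3)!!=|\mathcal B_{n-1}|.$$
The table gives the results for all four families, with $c,C$ positive constants.

| $S$ | $l(S)/\lvert S\rvert$ | $\log_2\operatorname{sub}(S)/\lvert S\rvert$ |
|---|---|---|
| $\mathcal B_n$ | $(1+o(1))/(2n)$ | between $cn^{-3/2}$ and $(1+o(1))/(2n)$ |
| $\mathcal{PB}_n$ | between $cn^{-1/2}$ and $Cn^{-1/2}\log n$ | at most $Cn^{-1/2}\log n$ |
| $\mathcal P_n,\ \mathcal J_n$ | between $c$ and $\frac12+o(1)$ | between $c$ and $\frac12+o(1)$ |

This decides the question from [1] for each family. It also shows that the ratio in [4] is $2^{-(1-o(1))|S|}$ for $\mathcal B_n$ and $\mathcal{PB}_n$. For $\mathcal P_n$ and $\mathcal J_n$ the ratio lies between $2^{-(1-c)|S|}$ and $2^{-(1/2-o(1))|S|}$. We do not close the gaps visible in the table.

Section 2 collects definitions and some facts about functions of random subsets. Section 3 reduces both problems to an ordering problem in each $\mathscr D$-class (Theorem 5). Section 4 describes the idempotent-free regions of the Brauer monoid (Proposition 7). Section 5 treats the four monoids in turn (Theorems 11, 12, 14 and 15). For background on semigroups see [10].

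## 2 Preliminaries

Throughout, $[n]=\{1,\ldots,n\}$, $n$ is sufficiently large, and $c,C$ denote positive absolute constants that may change from line to line. The *density* of a subset of a finite set is the proportion of that set it occupies.

The *partition monoid* $\mathcal P_n$ consists of the set partitions of an upper row $[n]$ and a lower row $[n]'$. To form $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, and restrict the resulting connected components to the two outer rows. The *rank* of $\alpha$ is the number of its *transversal* blocks, those meeting both rows.

The *partial Brauer monoid* $\mathcal{PB}_n$ allows only blocks of size at most $2$, and the *Brauer monoid* $\mathcal B_n$ only blocks of size $2$. The *Jones monoid* $\mathcal J_n$ consists of the planar elements of $\mathcal B_n$. Thus $|\mathcal B_n|=(2n-1)!!$, and $|\mathcal J_n|$ is the $n$th Catalan number. All four monoids are regular. Their $\mathscr D$-classes are the sets $D_r$ of elements of rank $r$, and the elements of rank less than $r$ form an ideal. Reflection gives an involution $\alpha\mapsto\alpha^*$ with $\alpha\alpha^*\alpha=\alpha$.

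A *half-diagram* divides $[n]$ into *arcs* (pairs), *singletons* and *defects*. An element of $\mathcal{PB}_n$ has an upper and a lower half, whose defects are the endpoints of its transversal blocks. Upper halves index the $\mathscr R$-classes, and we call them *rows*. Lower halves index the $\mathscr L$-classes, and we call them *columns*. In $\mathcal B_n$ there are no singletons. For a row $x$ and column $y$, let $x\cup y$ be the multigraph on $[n]$ formed by the arcs of both.

**Theorem 1** ([3, Section 5]). *Let $x$ be a row and $y$ a column of a $\mathscr D$-class of $\mathcal B_n$ or $\mathcal{PB}_n$. The corresponding $\mathscr H$-class contains an idempotent if and only if every component of $x\cup y$ containing a defect is a path from a defect of $x$ to a defect of $y$.* □

A single vertex that is a defect of both counts as such a path. We write $x\sim y$ when the condition holds, and note that it is symmetric. Borrowing a term from [1], a *league* is a pair $(X,Y)$ of sets of rows and columns with $x\not\sim y$ for all $x\in X$ and $y\in Y$.

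Call a rank $r$ *central* if $|2r-n|\le n^{0.51}$.

**Lemma 2.**

(i) *If $n/3\le k\le2n$, a uniformly random involution of $k$ points has between $\sqrt n/5$ and $3\sqrt n$ fixed points with probability $1-O(n^{-2})$.*

(ii) *A uniformly random element of $\mathcal B_n$ or $\mathcal{PB}_n$ has central rank with probability $1-O(n^{-2})$.*

(iii) *Some central rank $r$ has $|D_r|\ge c|\mathcal B_n|/\sqrt n$ in $\mathcal B_n$.*

**Proof.** Raising the number $s$ of fixed points by $2$ multiplies the number of involutions by $(k-s)/((s+1)(s+2))$. This is at least $2$ for $s\le\sqrt n/4$ and at most $1/2$ for $s\ge2\sqrt n$, giving (i).

By (i), we may condition on the singleton blocks and consider a uniform perfect matching on $a$ upper and $b$ lower points, with $n-3\sqrt n\le a,b\le n$. Raising the rank $r$ by $2$ multiplies the number of matchings by $(a-r)(b-r)/((r+1)(r+2))$. For $t\ge4\sqrt n$, this is at most $e^{-ct/n}$ at $r=n/2+t$ and at least $e^{ct/n}$ at $r=n/2-t$. So the rank $n/2\pm t$ is at most $Ce^{-ct^2/n}$ times as likely as the likeliest rank. Parts (ii) and (iii) follow. □

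Now let $S$ be a uniformly random $k$-subset of an $N$-set. Put $\sigma_i=1$ if $i\in S$, and $\sigma_i=-1$ otherwise. We use three standard facts about real functions of $S$; see [7].

**(F1)** The space of functions is an orthogonal sum of pairwise non-isomorphic, absolutely irreducible modules $V_d$ for the symmetric group, where $0\le d\le\min(k,N-k)$. The module $V_d$ is spanned by the functions $\chi=\prod_{t=1}^d\frac12(\sigma_{i_t}-\sigma_{j_t})$ with all $2d$ indices distinct.

**(F2)** The elements of $V_1$ are the functions $\sum a_i\sigma_i=2\sum_{i\in S}a_i$ with $\sum a_i=0$. The elements of $V_2$ are the functions $\sum_{i<j}a_{ij}\sigma_i\sigma_j=4\sum_{e\subseteq S}a_e$, where $e$ runs over pairs and $\sum_{j\ne i}a_{ij}=0$ for every $i$. In both cases the squared $L^2$-norm is at most $4\sum a^2$. It is at least $c\sum a^2$ if $N/4\le k\le3N/4$.

**(F3)** If $N/4\le k\le 3N/4$ and $f$ lies in $V_1$ or $V_2$, then $\|f\|_4\le C\|f\|_2$. This follows from the logarithmic Sobolev inequality of Lee and Yau [11].

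Let $Z$ be a further random structure on the $N$ points, such that the law of $(Z,S)$ is invariant under permutations. Put $Tf=\mathbb E[f(S)\mid Z]$, so that $T^*g=\mathbb E[g(Z)\mid S]$. By (F1), $T^*T$ acts on $V_d$ as a scalar $\lambda_d\ge0$. Hence the restriction of $T$ to a sum of some of the $V_d$ has squared norm $\max\lambda_d$, taken over those $d$. The same holds for $T^*$ followed by projection onto that sum.

If $S'$ is a conditionally independent copy of $S$ given $Z$, then $\lambda_d=\mathbb E[\chi(S')\mid S]$ for any $S$ containing all the $i_t$ and none of the $j_t$.

**Lemma 3.**

(i) *If $\mathbb P(i\in S\mid Z)\le\beta$ for all $i$ and $Z$, then $\lambda_d\le2\beta$ for $d\ge1$.*

(ii) *Let $N=2k+q$ with $q\le k$. Let $Z$ be a uniformly random matching with $k$ arcs, and let $S$ consist of one random end of each arc, chosen independently. Then*
$$\lambda_d\le (q+1)\big/\tbinom k2+(q/k)^3\qquad\text{for } d\ge3.$$
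*If $q=0$, then also $\lambda_1=0$ and $\lambda_2=1/(2k)$.*

**Proof.** (i) We have $|\chi|\le1$, and $\chi(S')=0$ unless $S'$ contains $i_1$ or $j_1$.

(ii) Expand $\chi$ as the average, over $I\subseteq[d]$, of $\prod_{t\in I}\sigma_{i_t}\prod_{t\notin I}(-\sigma_{j_t})$. Given $Z$, such a term has mean $1$ if the chosen $i_t$ are matched to chosen $j_t$ and the other chosen $j_t$ are unmatched. Otherwise it has mean $0$. For $|I|=h$, the first case has probability
$$\pi_h=\binom q{d-2h}\Big/\binom{k+q}{d-h}$$
given $S$. So $\lambda_d=2^{-d}\sum_h\binom dh\pi_h$, which gives the values for $q=0$.

Let $d\ge3$. Then $\pi_0\le(q/k)^3$. Since $\binom{k+q}{d-1}\ge\binom k2\binom q{d-3}$, we have $\pi_1\le q/\binom k2$. Finally, $\pi_h=0$ unless $h\le d/2\le k/2$. For $2\le h\le k/2$, the inequality $\binom{k+q}{d-h}\ge\binom kh\binom q{d-2h}$ gives $\pi_h\le1/\binom k2$. □

## 3 Subsemigroups and the positions of idempotents

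Let $D$ be a $\mathscr D$-class of a finite regular semigroup $S$. Write $G_D$ for its maximal subgroup, and $\nu_D$ for the total number of its $\mathscr R$- and $\mathscr L$-classes. A total order on these $\nu_D$ classes is *admissible* if $L<R$ whenever $R\cap L$ contains an idempotent. An element of $R\cap L$ is *forward* if $R<L$. Let $z(D)$ be the largest number of forward elements in any admissible order, and put $z(S)=\sum_Dz(D)$.

For an inverse semigroup, the forward elements give the triangular term in the length formulae of [1, 8]. The graph in the next proof is a directed form of Graham's [9].

**Lemma 4.** *Let $\alpha_1,\ldots,\alpha_k\in D$, with $\alpha_t\notin\langle\alpha_1,\ldots,\alpha_{t-1}\rangle$ for each $t$. Then in some admissible order, all but at most $\nu_D(1+\log_2|G_D|)$ of the $\alpha_t$ are forward.*

**Proof.** Write the principal factor as a Rees matrix semigroup $\mathcal M^0[G_D;I,\Lambda;P]$. Define a digraph $\Gamma_t$ on $I\sqcup\Lambda$. It has an edge $\lambda\to i$ labelled $p_{\lambda i}$ whenever $p_{\lambda i}\ne0$. It also has an edge $i\to\lambda$ labelled $g$ for each $\alpha_s=(i,g,\lambda)$ with $s\le t$. Then $(i,g,\lambda)\in\langle\alpha_1,\ldots,\alpha_t\rangle$ precisely when some walk from $i$ to $\lambda$ in $\Gamma_t$ has label product $g$.

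Order the strong components of $\Gamma_k$ topologically. For $t=k,\ldots,1$, refine the order by arranging the strong components of $\Gamma_{t-1}$ topologically within each strong component of $\Gamma_t$. The strong components of $\Gamma_0$ are single vertices, so we obtain a total order. For every $t$, each edge between different strong components of $\Gamma_t$ increases in this order. The case $t=0$ shows that the order is admissible.

Consequently $\alpha_t=(i,g,\lambda)$ is forward unless it merges strong components, or $i$ and $\lambda$ already share a strong component of $\Gamma_{t-1}$. There are fewer than $\nu_D$ merging steps, so fewer than $\nu_D$ non-trivial components ever appear.

In the second case, the labels of closed walks at $i$ in $\Gamma_{t-1}$ form a subgroup $H$, whose order is the same at all vertices of the component. Let $w$ and $w'$ label walks in $\Gamma_{t-1}$ from $\lambda$ to $i$ and from $i$ to $\lambda$, so that $w'w\in H$. If $gw\in H$, then $g\in Hw'$ labels a walk from $i$ to $\lambda$, contrary to hypothesis. So $|H|$ at least doubles at step $t$. This happens at most $\log_2|G_D|$ times for each component. □

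**Theorem 5.** *Let $S$ be a finite regular semigroup, and put $k_D=\nu_D(1+\log_2|G_D|)$. Then*
$$z(S)\le l(S)\le z(S)+\sum_Dk_D,\qquad \operatorname{sub}(S)\le2^{z(S)}\prod_D\nu_D!\,(|D|+1)^{k_D}.$$

**Proof.** Given a chain, choose a new element at each step. The chosen elements in any one $\mathscr D$-class satisfy the hypothesis of Lemma 4. This gives the upper bound on $l(S)$.

For a subsemigroup $U$, choose greedily a sequence in $U\cap D$ as in Lemma 4 whose products include all of $U\cap D$. Then $U\cap D$ is determined by an admissible order, a set of forward elements, and at most $k_D$ other elements. This gives the bound on $\operatorname{sub}(S)$.

For the lower bound, start with the minimal ideal, which has no forward elements. Treat the other classes $D$ in an order extending the $\mathscr J$-order. Fix an optimal admissible order on $D$, and add its forward elements one at a time, in decreasing order of the distance between $R$ and $L$. Then add the rest of $D$.

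Suppose forward elements of $R\cap L$ and $R'\cap L'$ have their product in $D$. Then $R'\cap L$ contains an idempotent, so $R<L<R'<L'$. The product lies in $R\cap L'$, so it was added before either factor. Hence every set in this chain is a subsemigroup. □

**Corollary 6.** *If $S$ is one of $\mathcal P_n,\mathcal{PB}_n,\mathcal B_n,\mathcal J_n$, then $z(S)\le|S|/2$, and*
$$l(S)=z(S)+O(n^4\sqrt{|S|}),\qquad\log_2\operatorname{sub}(S)\le z(S)+O(n^4\sqrt{|S|}).$$

**Proof.** There are at most $n+1$ classes $D$, each with $\nu_D\le2\sqrt{|S|}$, and $\log|S|=O(n\log n)$. So the two estimates follow from Theorem 5.

For any $\mathscr R$-class $R$, the set $R\cap R^*$ contains an idempotent $\alpha\alpha^*$, so $R^*<R$ in every admissible order. Thus $R_1<R_2^*$ and $R_2<R_1^*$ cannot both hold, and at most half of $D$ is forward. □

For lower bounds we also use an observation from [1]. Suppose $I$ is a non-empty ideal and $X\subseteq S\setminus I$ satisfies $X^2\subseteq I$. Then $I\cup X'$ is a subsemigroup for every $X'\subseteq X$, so
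$$l(S)\ge|X|\qquad\text{and}\qquad\operatorname{sub}(S)\ge2^{|X|}.\tag{1}$$

## 4 Leagues in the Brauer monoid

In this section, rows and columns belong to a class $D_r$ of $\mathcal B_n$ with $|2r-n|\le2n^{0.51}$. Each has $m=(n-r)/2$ arcs. A given pair is an arc of a uniformly random row with probability
$$p=m\big/\tbinom n2\sim1/(2n).$$

A league arises when all the rows contain an arc $e$ and all the columns have defects at both points of $e$. The next result shows that large leagues come from boundedly many such arcs. It is similar in spirit to the stability theorem of Ellis, Filmus and Friedgut [6] for small sets of permutations.

**Proposition 7.** *Let $(X,Y)$ be a league in which $Y$ has density $v\ge n^{-0.6}$.*

(i) *The density of $X$ is at most $C/(n\sqrt v)$.*

(ii) *If $v\ge\gamma$ for a fixed $\gamma>0$, there is a set $E$ of $O_\gamma(1)$ pairs such that the rows of $X$ with no arc in $E$ have density $O_\gamma(n^{-1.06})$.*

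**Proof.** Let $x$ be a uniformly random row, with defect set $\Delta$. Let $A$ consist of one random end of each arc of $x$, and let $B$ be a random $m$-subset of $\Delta$. Put $U=A\cup B$. By symmetry, $(A,B)$ is a uniformly random pair of disjoint $m$-sets.

Suppose the arcs of a column $y$ match $A$ with $B$. Then every component of $x\cup y$ is a common defect, or a path on three vertices from a defect of $x$ to a defect of $y$. So $x\sim y$ by Theorem 1. Call $(A,B)$ *missed* if no member of $Y$ matches $A$ with $B$. If $x\in X$, then $(A,B)$ is always missed.

**Step 1: few pairs are missed.** Let $g(U)$ be the density of $Y$ among the perfect matchings of $U$, so that $\mathbb Eg=v$. Fix $U$ with $g=g(U)\ge v/2$. Let $G(A)$ be the density of $Y$ among the matchings of $A$ with $U\setminus A$.

Lemma 3(ii), with $q=0$ and $k=m$, gives $G=g+G_2+G'$, where
$$G_2\in V_2,\qquad\|G_2\|_2^2\le Cg/n,\qquad\|G'\|_2^2\le Cg/n^2.$$
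If $G(A)=0$, then $|G_2|$ or $|G'|$ is at least $g/2$. By (F3) and Markov's inequality,
$$\mathbb P(\text{missed}\mid U)\le\frac{16\|G_2\|_4^4}{g^4}+\frac{4\|G'\|_2^2}{g^2}\le\frac C{n^2v^2}.$$

Put $\varphi=g\,\mathbf 1[g\ge v/2]$ and $w=\mathbb E\varphi$, so that $v/2\le w\le v$. Put $\Phi(x)=\mathbb E[\varphi(U)\mid x]$. Then
$$\mathbb E[\Phi\,\mathbf 1_X]\le\mathbb E[\varphi\,\mathbf 1_{\text{missed}}]\le Cw/(n^2v^2),$$
and therefore
$$\mathbb P(x\in X,\ \Phi(x)\ge w/4)\le C/(n^2v^2).\tag{2}$$

**Step 2: $\Phi$ is nearly a sum over arcs.** Write $\varphi=w+\varphi_1+\varphi_2+\varphi'$. Here $\varphi_1=\sum a_i\sigma_i$ and $\varphi_2=\sum a_{ij}\sigma_i\sigma_j$ are as in (F2), and $\varphi'$ is the part of degree at least $3$. Since $0\le\varphi\le1$, each part has squared norm at most $v$.

Put $\varepsilon=2m/r-1=O(n^{-0.49})$ and $\kappa=(r\varepsilon^2-1)/(r-1)=O(n^{-0.98})$. For the signs $\sigma_i$ of $U$ we have
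$$\mathbb E[\sigma_i\mid x]=\varepsilon\,\mathbf 1[i\in\Delta],\qquad \mathbb E[\sigma_i\sigma_j\mid x]=-\mathbf 1[\{i,j\}\in x]+\kappa\,\mathbf 1[i,j\in\Delta].$$
Hence $\Phi=w-L+\Phi_1+\Phi_2+\Phi_3$, where
$$L=\sum_{e\in x}a_e,\qquad\Phi_1=\varepsilon\sum_{i\in\Delta}a_i,\qquad\Phi_2=\kappa\sum_{e\subseteq\Delta}a_e,\qquad\Phi_3=\mathbb E[\varphi'(U)\mid x].$$
As $\Delta$ is a uniform $r$-set, (F2) and (F3) give $\|\Phi_1\|_4^4\le C\varepsilon^4v^2$ and $\|\Phi_2\|_2^2\le C\kappa^2v$.

To bound $\Phi_3$, put $k=\min(2m,r)$. Extend $x$ to a matching $Z$ with $k$ arcs by pairing up some defects at random, and let $S$ consist of a random end of each arc of $Z$. Given $x$, the set $U$ is distributed as $S$ if $r\ge2m$, and as the complement of $S$ otherwise. Complementation preserves degrees. So Jensen's inequality and Lemma 3(ii), with $q=|2r-n|$, give $\|\Phi_3\|_2^2\le Cn^{-1.47}v$.

By Markov's inequality, the probability that some $|\Phi_i|$ exceeds $w/12$ is at most
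$$C(n^{-1.96}v^{-2}+n^{-1.47}v^{-1}).$$
If this does not happen and $\Phi<w/4$, then $L\ge w/2\ge v/4$. Combining this with (2), and using $v\ge n^{-0.6}$, we obtain
$$\mathbb P(x\in X,\ L(x)<v/4)\le Cn^{-1.06}v^{-1/2}.\tag{3}$$

**Step 3: proof of (i).** Put $Q=\sum a_e^2$. Hölder's inequality and (F3) give
$$\|\varphi_2\|_2^2=\mathbb E[\varphi\varphi_2]\le v^{3/4}\|\varphi_2\|_4\le Cv^{3/4}\|\varphi_2\|_2.$$
So $Q\le Cv^{3/2}$.

By the zero-sum conditions in (F2), the sum of $a_ea_{e'}$ over ordered pairs of disjoint $e,e'$ equals $Q$. Distinct arcs of $x$ are disjoint, so $\mathbb EL^2=(p+p')Q$, where $p'\le p$ is the probability that two given disjoint pairs are both arcs. Thus $\mathbb P(L\ge v/4)\le C/(n\sqrt v)$. Together with (3), this proves (i).

**Step 4: proof of (ii).** Constants may now depend on $\gamma$. Let $\eta=\gamma/32$ and $E=\{e:|a_e|>\eta\}$, so that $|E|\le Q/\eta^2=O(1)$. Put $b_e=0$ for $e\in E$, and $b_e=a_e$ otherwise. By (3), it suffices to show that
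$$\mathbb P\Big(\sum_{e\in x}b_e\ge\gamma/4\Big)=O(n^{-2}).$$

List the arcs of $x$ in a random order $e_1,\ldots,e_m$. Given the earlier arcs, $e_t$ is a uniformly random pair from the set $R_t$ of uncovered points, and $|R_t|\ge r$. Let $\mu_t$ be the conditional mean of $b_{e_t}$, and put $\xi_t=b_{e_t}-\mu_t$.

The set $R_t$ is uniform among sets of its size, so $\sum_{e\subseteq R_t}a_e$ has $L^2$-norm $O(1)$ by (F2). Replacing $a$ by $b$ changes this sum by $O(1)$. Hence $\|\mu_t\|_2=O(n^{-2})$, and Chebyshev's inequality gives $\mathbb P(\sum\mu_t\ge\gamma/8)=O(n^{-2})$.

The martingale differences $\xi_t$ satisfy $|\xi_t|\le2\eta$ and have conditional variance $O(n^{-2})$. For $\theta=(\log n)/(2\eta)$ we have
$$e^{\theta\xi_t}\le1+\theta\xi_t+n\xi_t^2/(4\eta^2).$$
Therefore $\mathbb E\exp(\theta\sum\xi_t)\le(1+O(1/n))^m=O(1)$. It follows that $\mathbb P(\sum\xi_t\ge\gamma/8)=O(e^{-\theta\gamma/8})=O(n^{-2})$. □

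**Corollary 8.** *The product of the two densities in any league is at most $C/n$.*

**Proof.** If either density is at least $n^{-0.6}$, apply Proposition 7(i), interchanging rows and columns if necessary. Otherwise the product is at most $n^{-1.2}$. □

For a pair $e$, let $F(e)$ be the set of half-diagrams in which both points of $e$ are defects. If every member of a family has the arc $e$, its *relative density* is its density among the half-diagrams with that arc.

**Lemma 9.** *Let $r$ be central, and let $(X,Y)$ be a league in which every row has the arc $e$.*

(i) *The relative density of $X$ times the density of $Y\setminus F(e)$ is at most $C/n$.*

(ii) *If also every column of $Y$ has the arc $e'$, then the product of the relative densities of $X\setminus F(e')$ and $Y\setminus F(e)$ is at most $C/n$.*

**Proof.** For $y\notin F(e)$, define a half-diagram $y/e$ on $[n]\setminus e$ as follows.

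- If $e$ is an arc of $y$, delete it.
- If the points of $e$ are matched to two other points, join those two by an arc.
- If one point of $e$ is a defect, make the partner of the other point a defect.

In each case $y/e$ has $r$ defects. Passing from $x\cup y$ to $(x\setminus e)\cup(y/e)$ only shortens one component or deletes a cycle. So $x\sim y$ if and only if $x\setminus e\sim y/e$.

The map $y\mapsto y/e$ commutes with the permutations of $[n]\setminus e$, which act transitively on its target. Its fibres therefore have equal size, and taking images does not decrease density. Part (i) now follows from Corollary 8 on $n-2$ points.

For (ii), suppose first that $e$ meets $e'$. Then $y\mapsto y/e$ is a bijection on the columns with arc $e'$: it deletes $e'$ and, if $e\neq e'$, renames one point. So the same argument applies.

If $e$ and $e'$ are disjoint, use the maps $x\mapsto(x\setminus e)/e'$ and $y\mapsto(y\setminus e')/e$. Two applications of the first paragraph show that the images form a league on $n-4$ points. The fibres again have equal size, and Corollary 8 completes the proof. □

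## 5 Lengths and numbers of subsemigroups

### 5.1 The Brauer monoid

Let $\tau(j)$ be the least $t$ with $\binom t2\ge j$. Any $j$ distinct pairs cover at least $\tau(j)$ points, and
$$\sum_{j\le\binom t2}2^{-\tau(j)}=\sum_{s=2}^t(s-1)2^{-s}=1-(t+1)2^{-t}.\tag{4}$$
For central $r$, any fixed number $t$ of given points are all defects of a random half-diagram with probability $2^{-t}+o(1)$. This remains true after conditioning on an arc disjoint from those points.

**Proposition 10.** *Uniformly over central $r$, the class $D_r$ of $\mathcal B_n$ satisfies $z(D_r)=(1+o(1))\,p\,|D_r|$.*

**Proof.** We must find the largest density of pairs $(x,y)$ with $x<y$ in an admissible order.

**The lower bound.** Fix $t$. Give a row the score $s$ if $s\le t$ is least such that the row has an arc inside $[s]$. Give it the score $t+1$ if there is no such $s$. Give a column the score $s+\frac12$, where $s\le t$ is greatest such that $[s]$ consists of defects. Order everything by score.

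If $x<y$, then an arc of $x$ joins two defects of $y$, so $x\not\sim y$. The order is therefore admissible. The pairs $x<y$ have density $(1+o(1))\,p\sum_{s=2}^t(s-1)2^{-s}$, and the sum tends to $1$ as $t\to\infty$.

**The upper bound.** Take any sequence of central ranks and admissible orders, with $n\to\infty$. We may pass to subsequences freely. Let $v(x)$ be the density of columns above the row $x$, and $u(y)$ the density of rows below the column $y$.

For $\lambda\ge n^{-0.6}$, the rows with $v(x)\ge\lambda$ form a league with the columns above all of them. By Proposition 7(i), these rows have density at most $C/(n\sqrt\lambda)$.

Fix $\gamma>0$. Summing over dyadic ranges of $\lambda$ shows that the pairs $x<y$ with $n^{-0.6}\le v(x)<\gamma$ have density at most $C\sqrt\gamma/n$. The same holds with $u(y)$ in place of $v(x)$. The pairs $x<y$ with $v(x),u(y)<n^{-0.6}$ have density at most $n^{-1.2}$, as one sees from the lowest row and highest column occurring in them.

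Put $X=\{x:v(x)\ge\gamma\}$ and $Y=\{y:u(y)\ge\gamma\}$. Since $\gamma$ is arbitrary, it remains to prove
$$\mathbb E[v\mathbf 1_X]+\mathbb E[u\mathbf 1_Y]\le(1+o(1))p.\tag{5}$$

Both $X$ and $Y$ have density $O_\gamma(1/n)$. If $y<x$ for some $x\in X$ and $y\in Y$, then all rows below $y$ would lie in $X$, giving $X$ density at least $\gamma$. So every member of $X$ is below every member of $Y$, and $(X,Y)$ is a league.

Proposition 7(ii) gives bounded sets $E$ and $E'$ of pairs such that, apart from sets of density $o(1/n)$, each row of $X$ has an arc in $E$ and each column of $Y$ has an arc in $E'$. After relabelling points and passing to a subsequence, $E$ and $E'$ are independent of $n$.

Let $X_e$ consist of the rows of $X$ with arc $e$, and define $Y_{e'}$ similarly. We may assume that the relative densities of $X_e$ and $Y_{e'}$ converge, to $w_e$ and $w'_{e'}$ say. We may assume the same of all the sets $X_e\setminus F(e')$ and $Y_{e'}\setminus F(e)$. Discard any pair for which $w_e$ or $w'_{e'}$ is zero.

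Say that $e\in E$ *forces* $e'\in E'$ if the relative density of $X_e\setminus F(e')$ tends to $0$. Let $N(e)$ be the union of the pairs forced by $e$. Then $N(e)$ is disjoint from $e$, since $w_e>0$, and so
$$w_e\le2^{-|N(e)|}.$$
Define forcing by $e'\in E'$, and the set $N'(e')$, symmetrically. By Lemma 9(ii), for all $e\in E$ and $e'\in E'$, at least one of the two forces the other.

Fix $\eta>0$ smaller than all the $w_e$ and $w'_{e'}$. Let $x_e$ be the lowest row of $X_e$ such that $\{x\in X_e:x\le x_e\}$ has relative density at least $\eta$. List $E$ as $e_1,e_2,\ldots$ with $x_{e_1}\le x_{e_2}\le\cdots$, an order we may assume independent of $n$.

By Lemma 9(i), the columns above $x_{e_j}$ lie in $F(e_1)\cap\cdots\cap F(e_j)$, apart from a set of density $o(1)$. Hence $v(x_{e_j})\le2^{-\tau(j)}+o(1)$. The rows of $X_{e_j}$ below $x_{e_j}$ have relative density less than $\eta$, and the others satisfy $v(x)\le v(x_{e_j})$. Therefore
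$$\mathbb E[v\mathbf 1_X]\le(\Sigma+|E|\eta+o(1))\,p,\qquad\text{where }\ \Sigma=\sum_j2^{-\tau(j)-|N(e_j)|}.$$
The same bound holds for $Y$, with the corresponding sum $\Sigma'$. As $\eta$ is arbitrary, (5) will follow from $\Sigma+\Sigma'\le1$.

If $E$ or $E'$ is empty, this is immediate from (4). Otherwise choose $e\in E$ minimising $|N(e)|$ and $e'\in E'$ minimising $|N'(e')|$. By symmetry we may assume that $e'$ forces $e$, so that $t=|N'(e')|\ge2$. Then $\Sigma'\le2^{-t}$.

At most $\binom t2$ members of $E$ lie inside $N'(e')$. Every other member $e_j$ forces $e'$, and so has $|N(e_j)|\ge2$. By (4),
$$\Sigma+\Sigma'\le\tfrac14+\tfrac34\big(1-(t+1)2^{-t}\big)+2^{-t}\le1.\qquad\square$$

**Theorem 11.** *As $n\to\infty$,*
$$l(\mathcal B_n)\sim\frac{|\mathcal B_n|}{2n}\sim(2n-3)!!,\qquad\text{and}\qquad \frac{c|\mathcal B_n|}{n^{3/2}}\le\log_2\operatorname{sub}(\mathcal B_n)\le(1+o(1))\frac{|\mathcal B_n|}{2n}.$$

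**Proof.** Lemma 2(ii) and Proposition 10 give $z(\mathcal B_n)\sim|\mathcal B_n|/(2n)$. Corollary 6 then gives the length and the upper bound.

For the lower bound, take $r$ as in Lemma 2(iii). Let $X$ consist of the elements of $D_r$ whose upper half has the arc $\{1,2\}$ and whose lower half has defects at $1$ and $2$. Then $|X|\ge c|D_r|/n$, and every element of $X^2$ has rank less than $r$. Now apply (1). □

### 5.2 The partial Brauer monoid

Here a single point can prevent an idempotent, by being a singleton of the row and a defect of the column. We bound all leagues by moving the singletons into components that have no defects.

**Theorem 12.** *We have*
$$cn^{-1/2}\le\frac{l(\mathcal{PB}_n)}{|\mathcal{PB}_n|}\le Cn^{-1/2}\log n\qquad\text{and}\qquad\frac{\log_2\operatorname{sub}(\mathcal{PB}_n)}{|\mathcal{PB}_n|}\le Cn^{-1/2}\log n.$$

**Proof.** By Corollary 6 and Lemma 2(ii), it suffices to estimate $z(D_r)/|D_r|$ for central $r$.

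The rows with a singleton at $1$ have density at least $cn^{-1/2}$, by Lemma 2(i). They form a league with the columns having a defect at $1$, which have density $r/n$. Any league $(X,Y)$ gives an admissible order: first the columns outside $Y$, then $X$, then $Y$, then the other rows. This proves the lower bound.

We claim that the densities $u,v$ of any league $(X,Y)$ satisfy $uv\le Cn^{-1/2}$. We may assume $u,v\ge1/n$. By Lemma 2(i), there are $s,s'\le3\sqrt n$ such that $X$ has density $u'\ge u/2$ among the rows with $s$ singletons, and $Y$ has density $v'\ge v/2$ among the columns with $s'$ singletons. Both $s$ and $s'$ have the parity of $n-r$.

Choose uniformly random disjoint sets $A,A',O$ of sizes $s$, $s'$ and $s\bmod2$. Let $f$ be the density of $X$ among the rows that have singleton set $A$ and in which $A'\cup O$ is a union of arcs. Let $g$ be the density of $Y$ among the columns that have singleton set $A'$ and in which $A\cup O$ is a union of arcs. By symmetry, $\mathbb Ef=u'$ and $\mathbb Eg=v'$.

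For such rows and columns, $A\cup A'\cup O$ is a union of components without defects. By Theorem 1, deleting it leaves a league of Brauer half-diagrams, with densities at least $f$ and $g$. So $fg\le C/n$ by Corollary 8.

Put $f_0=\mathbb E[f\mid A]$ and $g_0=\mathbb E[g\mid A']$. Given $A$, apply Lemma 3(i) with $Z$ a random row with singleton set $A$, and with $S=A'\cup O$ the union of a random selection of its arcs. Here $\beta=O(n^{-1/2})$, so
$$\|f-f_0\|_2^2\le Cn^{-1/2}u',\qquad\text{and likewise}\qquad\|g-g_0\|_2^2\le Cn^{-1/2}v'.$$
The same lemma with $(Z,S)=(A,A')$ gives $\|\mathbb E[g_0\mid A]-v'\|_2^2\le Cn^{-1/2}v'$. Also $\|f_0\|_2^2\le u'$ and $\|g\|_2^2\le v'$. By the Cauchy–Schwarz inequality,
$$C/n\ge\mathbb E[fg]=\mathbb E[f_0g_0]+\mathbb E[f_0(g-g_0)]+\mathbb E[(f-f_0)g]\ge u'v'-Cn^{-1/4}\sqrt{u'v'}.$$
This proves the claim.

It follows that, in any admissible order, the rows lying below a proportion at least $\lambda$ of the columns have density at most $\min(1,Cn^{-1/2}/\lambda)$. Integrating over $0<\lambda\le1$ gives $z(D_r)\le C|D_r|n^{-1/2}\log n$. □

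### 5.3 The partition monoid

For $\mathcal P_n$ we find a set of positive density whose products all have smaller rank than any of its members. Fix $T\subseteq[n]$. Let $a(\alpha)$ be the number of transversal blocks of $\alpha$ meeting the lower copy $T'$. Let $b(\alpha)$ be the number of blocks of $\alpha$ meeting the upper copy $T$.

**Lemma 13.** *For $\alpha,\beta\in\mathcal P_n$, we have $\operatorname{rank}(\alpha\beta)\le\operatorname{rank}(\alpha)-a(\alpha)+b(\beta)$.*

**Proof.** Consider the connected components that give transversal blocks of $\alpha\beta$. At most $b(\beta)$ of them meet the copy of $T$ in the middle row. Each of the others contains a transversal block of $\alpha$ that misses $T'$. □

**Theorem 14.** *Both $l(\mathcal P_n)$ and $\log_2\operatorname{sub}(\mathcal P_n)$ lie between $c|\mathcal P_n|$ and $(\frac12+o(1))|\mathcal P_n|$.*

**Proof.** The upper bounds follow from Corollary 6. For the lower bounds we use Stam's urn model [12]. Choose $K\ge1$ with $\mathbb P(K=k)$ proportional to $k^{2n}/k!$, and put the $2n$ points into $K$ urns independently and uniformly. The non-empty urns form a uniformly random element $\alpha$ of $\mathcal P_n$.

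The ratio of consecutive probabilities is $\rho_k=(1+1/k)^{2n}/(k+1)$. Let $M$ be a mode of $K$. From $\rho_M\le1\le\rho_{M-1}$ we obtain
$$M=\Theta(n/\log n)\qquad\text{and}\qquad(1-1/M)^n\le M^{-1/2}.$$
As $(k+1)\rho_k$ is decreasing, $\rho_k\le(M+1)/(k+1)$ for $k\ge M$, and $\rho_k\ge M/(k+1)$ for $k<M$. So the probabilities decrease away from $M$, and beyond distance $\sqrt M$ they decrease geometrically with ratio at most $1-c/\sqrt M$. Hence $\mathbb P(|K-M|\le\sqrt M)\ge c$.

Condition on $K=k$ in this range. The number of urns with no upper point has mean $k(1-1/k)^n\le(1+o(1))\sqrt M$. Its variance is at most its mean, since the events that two urns are empty are negatively correlated. So with probability $1-o(1)$, at most $2\sqrt M$ urns have no upper point, and at most $2\sqrt M$ have no lower point. In that event,
$$M-5\sqrt M\le\operatorname{rank}(\alpha)\le M+\sqrt M.\tag{6}$$

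Take $T=[M]$ and $\mu=(1-e^{-1})M$. The numbers of urns meeting $T$ and $T'$ are independent. By the central limit theorem for occupancy numbers [13], each is asymptotically normal with mean $\mu+O(\sqrt M)$ and variance $(e^{-1}-2e^{-2}+o(1))M$. So with probability at least $c$, the first is at most $\mu$ and the second is at least $\mu+9\sqrt M$.

Let $X$ be the set of $\alpha$ satisfying (6), $b(\alpha)\le\mu$ and $a(\alpha)\ge\mu+7\sqrt M$. We have shown that $X$ has density at least $c$. By Lemma 13, every element of $X^2$ has rank at most $M-6\sqrt M$. Now apply (1). □

### 5.4 The Jones monoid

In $\mathcal J_n$, the rank of a product is limited by the number of paths that can cross a vertical line.

**Theorem 15.** *Both $l(\mathcal J_n)$ and $\log_2\operatorname{sub}(\mathcal J_n)$ lie between $c|\mathcal J_n|$ and $(\frac12+o(1))|\mathcal J_n|$.*

**Proof.** Again only the lower bounds need proof. The elements of rank $r$ correspond to pairs of planar half-diagrams with $r$ defects, where planarity includes the condition that no arc passes over a defect. For $d\equiv N\pmod2$, the number of planar half-diagrams on $N$ points with $d$ defects is
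$$\frac{d+1}{N+1}\binom{N+1}{(N-d)/2}.$$
This is at least $c2^N/N$ when $\sqrt N/10\le d\le4\sqrt N$.

Cut $[n]$ into a left and a right interval of sizes $N_1=\lfloor n/2\rfloor$ and $N_2=\lceil n/2\rceil$. Take $r\in[\sqrt n,2\sqrt n]$ with $r\equiv n\pmod 2$, and $i,j\in[\sqrt n/10,\sqrt n/5]$ with $i+j\equiv N_2\pmod2$. Choose planar half-diagrams on the left and right intervals with $r-i+j$ and $i+j$ defects respectively. Join the $j$ defects nearest the cut on each side by nested arcs.

The result has $r$ defects, of which $i$ are on the right, and $j$ of its arcs cross the cut. Call it *left-heavy*. Different choices give different half-diagrams, so there are at least $c2^n/n$ left-heavy half-diagrams for each $r$. Define *right-heavy* half-diagrams symmetrically.

Let $X$ consist of the elements with a left-heavy upper half and a right-heavy lower half. Summing over $r$ gives $|X|\ge c4^n/n^{3/2}\ge c|\mathcal J_n|$.

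For $\alpha,\beta\in X$, each transversal block of $\alpha\beta$ passes along the middle row from a lower defect of $\alpha$ to an upper defect of $\beta$. These paths are disjoint. At most $\sqrt n/5$ start on the left, at most $\sqrt n/5$ end on the right, and at most $2\sqrt n/5$ cross the cut. Every path does at least one of these things, so $\operatorname{rank}(\alpha\beta)<\sqrt n$. Now apply (1). □
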